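\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{attempt}{Incorrect reduction}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\UU}{\mathcal U}
\newcommand{\CC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\KK}{\mathcal K}
\newcommand{\Ty}{\mathsf{Ty}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Fam}{\mathsf{Fam}}
\newcommand{\Arr}{\mathsf{Arr}}
\newcommand{\Sec}{\mathsf{Sec}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Fix}{\mathsf{Fix}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\res}{\mathsf{res}}
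\newcommand{\ev}{\mathsf{ev}}
\newcommand{\pack}{\mathsf{pack}}
\newcommand{\unpack}{\mathsf{unpack}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\unit}{\mathbf 1}
\newcommand{\Sph}{\mathbb S}
\newcommand{\bA}{\mathbf A}
\newcommand{\bP}{\mathbf P}
\newcommand{\bO}{\mathbf O}
\newcommand{\bX}{\mathbf X}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\defeq}{:\equiv}

\title[Reducing Higher Inductive-Inductive Types]{Reducing Indexed and Inductive-Inductive \\ Higher Inductive Types to Ordinary Ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Indexed inductive types can be built from ordinary ones. Kraus and von Raumer expected this to remain true in the presence of path constructors.

We prove a stronger statement. Every higher inductive-inductive type can be constructed from a higher inductive type with one sort, no indices, and only point constructors and unconditional path constructors. The given definition may be infinitary, may be indexed over arbitrary types, and may have constructors of any dimension that take paths as arguments. We use no truncation hypothesis, no choice principle and no resizing. Higher inductive types are understood as homotopy-initial algebras.

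The proof trades each path argument for a map out of a wedge of circles. This rests on an Eilenberg swindle, which shows that every split monomorphism of types is a retract of an evaluation map.
\end{abstract}

\maketitle

\section{Introduction, Motivation, and Overview}

\subsection{Higher Inductive Types and Their Variations}

A higher inductive type is generated by constructors for points and for paths~\cite{book}. In practice, three further features are needed. One may want to generate a family over a given type (\emph{indexing}), or a type together with a family over it (\emph{induction-induction}). One may also want a constructor that applies only when two terms are equal and takes the equality as an input (a \emph{path argument}). Kaposi and Kov\'acs~\cite{KK} describe a class of \emph{higher inductive-inductive types} with all three features.

Indexing arises already in the study of equality. Kraus and von Raumer~\cite{KvR} characterize the path spaces of a coequalizer as an initial family, which they present as an indexed higher inductive type. They remark that they expect all indexed higher inductive types to be encodable by non-indexed ones.

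Without path constructors, such encodings are well understood. Gambino and Hyland~\cite{GH} reduce indexed W-types to W-types, and Sattler~\cite{Sattler} explains how to lift their argument to locally cartesian closed $\infty$-categories. There is also progress at the level of sets. Kaposi, Kov\'acs and Lafont~\cite{KKL} eliminate finitary induction-induction in extensional type theory, and Avrillon et al.~\cite{two} reduce generalized algebraic theories to two sorts. Fiore, Pitts and Steenkamp~\cite{FPS2} argue that W-types with equations are universal for quotient inductive types with unconditional equations; they point out in~\cite{FPS1} that conditional equations and induction-induction are not covered. For untruncated types, Lumsdaine and Shulman~\cite{LS} develop a semantics of non-indexed definitions and list indexing and induction-induction among the open problems. They also show that some infinitary definitions cannot be obtained from pushouts and natural numbers, so a general reduction must have a recursive target.

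\subsection{Simple Higher Inductive Types}

Our target has a single sort, and its recursive arguments are just functions into that sort.

\begin{definition}[simple signature]\label{def:simple}
A \emph{simple} signature specifies one type $Y$ by a finite list of constructors, each of one of the forms
\begin{align}
 \mathsf{op} &: \Pi(s:S).\,(P(s)\to Y)\to Y, \\
 \mathsf{eq} &: \Pi(s:S),(g:P(s)\to Y).\; l(s,g)=r(s,g).
\end{align}
The type $S$ and the family $P$ are given in advance. The endpoints $l$ and $r$ are natural operations on algebras for the preceding constructors.
\end{definition}

This is the kind of definition discussed in~\cite[\S6.13]{book}. It is a homotopy-invariant counterpart of the cell monads of~\cite{LS}.

\subsection{Motivation for the Main Result}

The usual encoding of indexed inductive types suggests a first attempt.

\begin{attempt}
Erase all indices to obtain a type $Y$. Define by recursion on $Y$ what it means for an element to be well formed at the index $i$, and keep those elements.
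\end{attempt}
\begin{proof}[Counterexample]
Take two indices, constants $a:X(0)$ and $b:X(1)$, and a path constructor that identifies any two elements of $X(1)$. After erasure we have $a=b$. No family over $Y$ can then be inhabited at $a$ and empty at $b$.
\end{proof}

So the path constructor must apply only to inputs with the correct index, and this is a path argument. For sets, one can try to remove such a condition by an operation that computes its truth value. For general types, a truth value is not enough, because the output of a constructor depends on \emph{which} path it receives. A second obstacle is that the condition itself varies with the parameter $s$, which may range over a type with non-trivial loops. Both obstacles can be overcome. The terms in the following statement are defined in Section~\ref{sec:sig}.

\begin{theorem}[reduction to simple signatures]\label{thm:main}
For every higher inductive-inductive signature $T$, there are a simple signature $T'$ and a functor
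\begin{equation}
 \Mod(T')\to\Mod(T)
\end{equation}
between their categories of models which is essentially surjective and takes small models to small models. If $T'$ has a small initial model, then so does $T$.
\end{theorem}

\subsection{Further Contents}

Section~\ref{sec:sig} defines signatures and shows that the second claim of the theorem follows from the first. Section~\ref{sec:param} deals with the second obstacle: it removes indices, and it removes the dependence of conditions on parameters. Section~\ref{sec:paths} removes the remaining conditions. Section~\ref{sec:appl} draws some consequences.

\subsection{Summary of our Contributions}

\begin{itemize}
\item We construct all indexed higher inductive types from non-indexed ones, as expected in~\cite{KvR}.
\item We eliminate induction-induction and path arguments as well, for infinitary definitions and at all truncation levels.
\item We show that every split monomorphism is a retract of an evaluation map on a subtype of $(\Sph^1\vee\Sph^1\to V)$, for a suitable type $V$.
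\end{itemize}

\subsection{Setting and Notation}

We work in a model of the type theory of~\cite{book} with natural numbers, pushouts and a hierarchy of univalent universes. We fix a universe $\UU$, call its types \emph{small}, and write $\Prop$ for the type of small propositions. We use the theorem of Sojakova, van Doorn and Rijke~\cite{SvDR} that sequential colimits commute with $\Sigma$-types and identity types, and hence with finite limits.

The model has an underlying locally cartesian closed $\infty$-category $\CC$~\cite{Kap}. Like Sattler~\cite{Sattler}, we handle coherence externally. A \emph{category} is a $\CC$-indexed $\infty$-category, that is, a functor from $\CC^{\mathrm{op}}$ to $\infty$-categories. Functors are indexed functors, and statements about objects are meant in every context. The category $\Ty$ of all types sends $\Theta$ to $\CC/\Theta$, and $\Ty^S$ is the category of families over $S$. A category is \emph{complete} if it has finite limits and products indexed by types, stably under substitution. A functor is \emph{continuous} if it preserves these. Diagrams are indexed by external finite simplicial sets.

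A \emph{natural type} on a category $\cA$ is a functor $\cA\to\Ty$, and a \emph{natural $S$-family} is a functor $\cA\to\Ty^S$. \emph{Natural maps} are natural transformations. Limits and equivalences of natural types are determined objectwise. To show that $A$ is a retract of $B$, it suffices to give maps $A\to B\to A$ whose composite is an equivalence; we use this freely, also for diagrams. For a map $N\to A$, we write $N_a$ for the fiber over $a$.

\section{Signatures and Their Models}\label{sec:sig}

\subsection{Signatures}

We define a signature together with its category of models, one entry at a time. This follows the style of~\cite{ACDKN} for sets and is close to Uemura's treatment of finitary higher inductive types~\cite{Uemura}. For a category $\cA$, let $\Arr(\cA)$ be its category of arrows, and let $\Sec(\cA)$ be the category of arrows equipped with a section.

\begin{definition}[signatures and shapes]\label{def:sig}
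All types $I$, $S$ and $P(s)$ below are small. The empty signature has the terminal category of models. Suppose that $T$ and $\Mod(T)$ are given.
\begin{enumerate}[(a)]
\item $T$ can be extended by a \emph{sort} $X$ with index type $I$. The new category of models is $\Mod(T)\times\Ty^I$. The sort is \emph{plain} if $I$ is $\unit$.
\item A natural $S$-family on $\Mod(T)$ is \emph{free} if it is a finite product of families $s\mapsto\Pi(a:P(s)).\,X(n(s,a))$, where $X$ is a sort and $n$ is a function into its index type. The \emph{shapes} form the smallest class of natural $S$-families that contains the free ones and is closed under pullbacks along natural maps. A shape is \emph{closed} if $S$ is $\unit$.
\item $T$ can be extended by a \emph{constructor}, given by a type $S$ and a natural map $u:\Delta\to\Gamma$ of $S$-families of shapes. We call $\Gamma$ its \emph{domain}. A model of the extension is a model of $T$ with a section of $u$. Precisely, the new category of models is the pullback of $\Sec(\Ty^S)\to\Arr(\Ty^S)$ along $u$.
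\end{enumerate}
A model is \emph{small} if all its sorts are. A model $Z$ is \emph{initial} if $\hom(Z,X)$ is contractible for every model $X$, of any size.
\end{definition}

Shapes are closed under finite limits and reindexing. They are also closed under products over small types, since such products preserve pullbacks and free families. We may always assume that the sorts of a signature come first.

The features from the introduction fit this definition as follows. An operation $\Gamma\to A$ is a section of $\Gamma\times A\to\Gamma$. For natural maps $l,r:\Gamma\to A$, the type $\Sigma(\gamma:\Gamma).\,l\gamma=r\gamma$ is a shape. Using it as $\Delta$ gives a path constructor, and using it as a domain gives a path argument. Iterating gives all dimensions. A sort that depends on a shape $\Gamma$ is represented by its total space, together with an operation into $\Gamma$. An equivalence constructor as in~\cite{KvR} is an operation with a left and a right inverse.

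A signature is \emph{equational} if its sorts are plain and each constructor has a free domain $F$ and is either an operation $F\to X$ into a sort or a path between two natural maps $F\to X$. Thus the simple signatures are the equational ones with one sort.

\begin{lemma}\label{lem:complete}
The category $\Mod(T)$ is complete, and shapes are continuous. A homomorphism is an equivalence if it is one on every sort. If $Z$ is a small model, then $\hom(Z,-)$ is a closed shape.
\end{lemma}
\begin{proof}
We use induction on $T$; the case of a sort is clear. A constructor gives a pullback of complete categories along continuous functors, and the functor $\Sec(\Ty^S)\to\Arr(\Ty^S)$ reflects equivalences. Continuity of shapes follows because limits commute. Finally, hom-types in a pullback of categories are pullbacks of hom-types. Those from $u(Z)$ to $u(X)$ in $\Arr(\Ty^S)$ and $\Sec(\Ty^S)$ are finite limits of types $\Pi(s:S).\,A_s(Z)\to B_s(X)$ with $A,B\in\{\Gamma,\Delta\}$, naturally in $X$.
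\end{proof}

\subsection{From Weak Initiality to Initiality}

Call a functor a \emph{cover} if it is essentially surjective in every context. Covers are closed under composition and pullback. A cover takes an initial object to a \emph{weakly initial} one, that is, an object with a morphism to every object. The next lemma therefore proves the second claim of Theorem~\ref{thm:main} from the first. It is a version of Freyd's initial object theorem (see~\cite{NRS} for $\infty$-categories), and the use of an idempotent goes back to Shulman's impredicative encodings~\cite{Shu3}.

We need the following result~\cite[\S5]{ShuIdem}. Let $d:V\to V$ be a function with $I:dd=d$ such that the whiskerings $dI$ and $Id$ are equal. Let $Z$ be the limit of $\cdots\xrightarrow{d}V\xrightarrow{d}V$, let $s:Z\to V$ be the last projection, and let $r:V\to Z$ be given by $d$ and $I$. Then $sr=d$ and $rs=\id$.

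\begin{lemma}\label{lem:weak}
If $T$ has a small weakly initial model $W$, then it has a small initial model.
\end{lemma}
\begin{proof}
Let $i:V\to W$ be the equalizer of the two maps $W\to W^{\hom(W,W)}$ given by evaluation and by the diagonal. Then $fi=i$ for every endomorphism $f$ of $W$. Choose $p:W\to V$ and put $e\defeq pi$.

Let $f,g:V\to X$ be homomorphisms. Let $j:Q\to V$ be the equalizer of $fe$ and $ge$, and choose $q:W\to Q$. Then $ijqi=i$, hence $ejqi=e$, and so
\begin{equation}\label{eq:wconst}
 fe=fejqi=gejqi=ge.
\end{equation}
This argument applies in the context extended by variables $f$ and $g$. Thus precomposition with $e$ is a weakly constant function on $\hom(V,X)$. By path induction, a weakly constant function sends any two parallel paths to equal paths~\cite{KECA}.

By \eqref{eq:wconst} there is a path $I_1:e^3=e$. Put $d\defeq e^2$ and $I\defeq I_1e:dd=d$. Both $dI$ and $Id$ arise by precomposing a path $e^5=e^3$ with $e$, so they are equal. Form $Z$, $s$ and $r$ as above, now in $\Mod(T)$. The quoted result, applied to each sort, shows that $rs$ is an equivalence. For $f,g:Z\to X$, we get $frd=grd$ from \eqref{eq:wconst}. Hence $f(rs)^2=g(rs)^2$, and so $f=g$. Therefore $\hom(Z,X)$ is a proposition. It is inhabited by $Z\to V\to W\to X$. All the limits used are small.
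\end{proof}

\subsection{Adjoining Structure}

Let $\cA\to\Mod(T)$ be a functor, thought of as forgetting some additional structure. An extension $T'$ of $T$ \emph{adjoins} this structure if there is a cover $\Mod(T')\to\cA$ over $\Mod(T)$. In words, models of $T'$ carry the structure naturally, and every choice of it on a model of $T$ is \emph{realized} by an expansion of that model to $T'$. Structures can be adjoined one after another.

\begin{lemma}[adjoining diagrams]\label{lem:diagram}
Let $\KK_0\subseteq\KK$ be finite simplicial sets, and let $D$ be a $\KK_0$-indexed diagram of $S$-families of shapes. Assume that $S$ is $\unit$ or that $\KK_0$ contains all vertices. Then an extension of $D$ to $\KK$ can be adjoined. This takes a plain sort for each new vertex and a constructor for each other new simplex, whose domain is the value at the first vertex of that simplex.
\end{lemma}
\begin{proof}
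Attach one simplex at a time. Consider the boundary of an $n$-simplex in an $\infty$-category, with $n\geq1$, first vertex $A$ and last vertex $B$. The simplicial categories associated with this boundary and with the full simplex differ in one mapping space, where they are the boundary of an $(n-1)$-cube and the cube itself~\cite[\S1.1.5]{HTT}. So the boundary determines a map $\Sph^{n-2}\to\mathrm{Map}(A,B)$, and fillers are extensions of this map along $\Sph^{n-2}\to\unit$. Equivalently, they are lifts of $A\to B^{\Sph^{n-2}}$ along the map $B\to B^{\Sph^{n-2}}$, or sections of the pullback of the latter to $A$. This description commutes with evaluation at a model.
\end{proof}

\subsection{Families of Models}\label{sec:fam}

For a category $\cA$, let $\Fam(\cA)$ be the category of pairs $\bX=(B,X)$, where the \emph{base} $B$ is a type and $X$ is a $B$-indexed family of objects of $\cA$. A morphism consists of a function $f:B\to B'$ and morphisms $X_b\to X'_{f(b)}$. Taking total spaces identifies $\Fam(\Ty)$ with $\Arr(\Ty)$. A natural type $\Gamma$ on $\cA$ induces the natural type
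\begin{equation}
 \Gamma^+(B,X)\defeq\Sigma(b:B).\,\Gamma(X_b)
\end{equation}
on $\Fam(\cA)$, and similarly for natural families and maps. We record three facts.
\begin{enumerate}[(F1)]
\item If $T'$ extends $T$ by a constructor $u$, then $\Fam(\Mod(T'))$ is the category of objects of $\Fam(\Mod(T))$ equipped with a section of $u^+$. Indeed, sections in a slice category are the same as sections of the underlying map.
\item The operation $(-)^+$ preserves pullbacks. We have $\unit^+=B$ and $(X^P)^+=(X^+)^P\times_{B^P}B$. Suppose that $T$ has plain sorts, and that a functor $\Mod(T')\to\Fam(\Mod(T))$ has shapes as its base and as the total spaces of the sorts. Then its composite with $\Gamma^+$ is a shape for every shape $\Gamma$.
\item $\Fam(\Mod(T))$ is complete. In particular, $\bX^P$ has base $B^P$ and has $\Pi(a:P).\,X_{g(a)}$ over $g$. For a shape $\Gamma$, the functor $\Gamma^+$ is continuous and commutes with restriction along maps into the base. A morphism is an equivalence if it is one on the base and on the total spaces of the sorts.
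\end{enumerate}
The last item follows from Lemma~\ref{lem:complete} and the distributivity of $\Pi$ over $\Sigma$.

\section{Eliminating Indices and Parameters}\label{sec:param}

Our intermediate goal is the following class of signatures.

\begin{definition}[tame signature]
A signature is \emph{tame} if its sorts are plain and the domain of each constructor is a finite product of families $s\mapsto H^{P(s)}$, where $H$ is a closed shape.
\end{definition}

Path arguments are still allowed inside $H$, but they cannot depend on $s$. In particular, every constructor with a closed domain is allowed. The fiber of an operation over a varying constant is a typical domain that is not allowed. We begin by turning indices into such fibers.

\begin{lemma}\label{lem:onesort}
For every signature $T$, there are a signature $T'$ with a single plain sort and a cover $\Mod(T')\to\Mod(T)$.
\end{lemma}
\begin{proof}
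By summing the index types, we may assume that $T$ has one sort $X$, with index type $I$. Take a plain sort $Y$ with operations $p:Y\to Y$ and $c:I\to Y$, and put $X(i)\defeq\Sigma(y:Y).\,p(y)=c(i)$. This is a family of shapes, and it defines a cover of $\Ty^I$. To obtain a given family $X$, let $Y$ be $\unit+I+\Sigma_iX(i)$, let $c$ be the inclusion, and let $p$ send $(i,x)$ to $c(i)$ and everything else to the point of $\unit$. Now add the constructors of $T$, restricted along this functor. The resulting functor is a pullback of a cover.
\end{proof}

\subsection{Internalizing Powers}

The next lemma represents a whole family of powers as the fibers of one map of closed shapes. It is the only place in this section where we use constructors with parameters.

\begin{lemma}\label{lem:powers}
Let $T$ be tame, let $G$ be a finite diagram of closed shapes, and let $P:A\to\UU$ be a family over a small type. There is a tame extension of $T$ with
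\begin{itemize}
\item sorts $\bA$ and $\bP$ and a map $\bP\to\bA$,
\item constants $\iota:A\to\bA$ and $\iota':\Pi(\alpha:A).\,P(\alpha)\to\bP_{\iota\alpha}$,
\item a diagram $M$ of closed shapes over $\bA$ and a map of diagrams $\ev:M\times_\bA\bP\to G$,
\end{itemize}
such that the following hold.
\begin{enumerate}[(i)]
\item In every model, the map $\unpack_\alpha:M_{\iota\alpha}\to G^{P(\alpha)}$ given by $\ev$ and $\iota'$ is an equivalence.
\item Every model of $T$ has an expansion that is \emph{standard}: $\bA=A$, $\bP=\Sigma_\alpha P(\alpha)$, $M=\Sigma_\alpha G^{P(\alpha)}$, and all maps are the evident ones.
\end{enumerate}
\end{lemma}
\begin{proof}
Adjoin the listed data, using Lemma~\ref{lem:diagram} and a constructor with domain $\unit$ for the constants. We enforce (i) one vertex at a time, by additions that can be interpreted in every standard model.

Let $N$ and $H$ be the values of $M$ and $G$ at a vertex. Put $Q\defeq N\times_\bA\bP$, and write $P$ for $P(\alpha)$. First adjoin a section $\pack_\alpha$ of $\unpack_\alpha$. Its domain $H^P$ is allowed. We also need $\pack_\alpha\circ\unpack_\alpha=\id$, but we cannot postulate this, since its domain is $N_{\iota\alpha}$.

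Call a diagram of cospans of the form
\begin{equation}
 D^0\xrightarrow{\ f\ }D^1\xleftarrow{\ g\ }D^2\xrightarrow{\ h\ }D^0
\end{equation}
a \emph{triple}; the two ends are the same cospan, and no commutativity is required. For a triple $D$, put $V(D)\defeq\lim D^0\times_{\lim D^1}\lim D^2$. There are two maps $v_1,v_2:V(D)\to\lim D^0$, namely the first projection, and the second projection followed by $\lim h$. Define a triple $D_\alpha$ by
\begin{align}
 D^0_\alpha&\defeq(N\to\bA\xleftarrow{\ \iota\alpha\ }\unit),\\
 D^1_\alpha&\defeq(N^P\to\bA^P\leftarrow\bP^P),\\
 D^2_\alpha&\defeq(Q^P\xrightarrow{\ \id\ }Q^P\xleftarrow{\ \id\ }Q^P).
\end{align}
Here $f$ consists of the two constant-function maps and $\iota'(\alpha)$, and $g$ is the limit cone. The map $h$ is the cone given by $\pack_\alpha\circ\ev^P:Q^P\to N_{\iota\alpha}$. Since $\lim g$ is an equivalence, so is $v_1$. By construction,
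\begin{equation}\label{eq:v12}
 v_2=\pack_\alpha\circ\unpack_\alpha\circ v_1 .
\end{equation}
Every vertex of $D_\alpha$ is an allowed domain.

Now adjoin three things. The first is a triple $\tilde D$ of closed shapes over $\bA$, where $\tilde D^0$ is prescribed to be the cospan whose fiber over $t:\bA$ is $(N\to\bA\xleftarrow{t}\unit)$. The second is a family of maps of triples $\theta_\alpha:D_\alpha\to\tilde D_{\iota\alpha}$ that extends the evident equivalence on $D^0_\alpha$. Lemma~\ref{lem:diagram} provides both. For $\theta$, each new simplex starts at a vertex of $D_\alpha$, so the extension is tame. The third is a homotopy $v_1=v_2$ for $\tilde D$, over $\bA$; its domain is closed.

In a standard model, take $\tilde D\defeq\Sigma_\alpha D_\alpha$ and let $\theta$ be the identification of its fibers. The homotopy exists by \eqref{eq:v12}, because $\unpack_\alpha$ is an equivalence there.

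In an arbitrary model, restrict the homotopy to the fiber over $\iota\alpha$ and precompose it with $V(\theta_\alpha)$. This gives $\lim\theta^0_\alpha\circ v_1=\lim\theta^0_\alpha\circ v_2$ on $V(D_\alpha)$. Both $\lim\theta^0_\alpha$ and $v_1$ are equivalences. Hence $\pack_\alpha\circ\unpack_\alpha=\id$ by \eqref{eq:v12}.
\end{proof}

\subsection{Making Constructors Closed}

The product of all maps $u_s$ in a constructor is a map of closed shapes. A section of this product does not by itself give a section of any one $u_s$. It does so if we apply it to powers of the model, because of the equivalence
\begin{equation}\label{eq:yoneda}
 \Gamma_{s_0}(X)\simeq\Pi(s:S).\,\Gamma_s\bigl(X^{(s_0=s)}\bigr).
\end{equation}
These powers must already be models of the earlier constructors. We therefore strengthen the induction hypothesis to diagrams of families of models.

\begin{proposition}\label{prop:families}
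Let $T$ be a signature with a single plain sort, and let $T'$ be tame. Let $\bX$ be a finite diagram of arrows between closed shapes of $T'$, regarded as a diagram in $\Fam(\Ty)$. Then a lift of $\bX$ to $\Fam(\Mod(T))$ can be adjoined by a tame extension of $T'$.
\end{proposition}
\begin{proof}
We use induction on the number of constructors of $T$, for all $T'$ and $\bX$ simultaneously. If there are none, there is nothing to do. Otherwise, let $T$ be $T_0$ followed by $u:\Delta\to\Gamma$, with parameter type $S$. Let $\KK$ be the indexing simplicial set of $\bX$.

Apply Lemma~\ref{lem:powers} to $\bX$, viewed as a diagram on $\KK\times\Delta^1$, with $A\defeq S\times S$ and $P(s_0,s)\defeq(s_0=s)$. We obtain a $\KK$-diagram $\bM$ in $\Fam(\Ty)$ whose base lies over $\bA$. With $\bN\defeq\bM\times_\bA\bP$, we also obtain maps
\begin{equation}\label{eq:span}
 \bM\longleftarrow\bN\xrightarrow{\ \ev\ }\bX .
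\end{equation}
Together they form a finite diagram of arrows between closed shapes. By the induction hypothesis, we can adjoin a lift of this whole diagram to $\Fam(\Mod(T_0))$.

By (F3), $\bN$ is still $\bM\times_\bA\bP$ after lifting. So $\ev$ and $\iota'$ induce a morphism $\bM_{\iota\alpha}\to\bX^{P(\alpha)}$ of families of $T_0$-models. On bases and total spaces it is $\unpack_\alpha$, so it is an equivalence. Based path induction and (F3) now give
\begin{equation}\label{eq:fiber}
\begin{aligned}
 \Gamma^+_{s_0}(\bX)
 &\simeq\Pi(s:S).\,\Gamma^+_s\bigl(\bX^{(s_0=s)}\bigr)\\
 &\simeq\Pi(s:S).\,\Gamma^+_s\bigl(\bM_{\iota(s_0,s)}\bigr)\\
 &\simeq\text{the fiber of }\ \Pi_s\Gamma^+_s(\bM)\to\bA^S\ \text{ over }\iota(s_0,-).
\end{aligned}
\end{equation}
These equivalences are natural in $\KK$ and in the family of shapes $\Gamma$. Thus, as a map of $\KK$-diagrams, $u^+_{s_0}(\bX)$ is a pullback of
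\begin{equation}\label{eq:closedmap}
 \Pi_su^+_s(\bM):\ \Pi_s\Delta^+_s(\bM)\longrightarrow\Pi_s\Gamma^+_s(\bM).
\end{equation}
By (F2), this is a map between $\KK$-diagrams of closed shapes. Adjoin a section of it by Lemma~\ref{lem:diagram}. Pulling back gives sections of all $u^+_{s_0}(\bX)$. By (F1), we have lifted $\bX$ to $\Fam(\Mod(T))$.

It remains to realize a given lift $\hat\bX$ on a given model of $T'$. Take the standard expansion of Lemma~\ref{lem:powers}. Then $\hat\bM\defeq\Sigma_\alpha\hat\bX^{P(\alpha)}$ and its evaluation map lift \eqref{eq:span} to $\Fam(\Mod(T))$. Realize the underlying lift to $\Fam(\Mod(T_0))$ by the induction hypothesis. Interpret the section of \eqref{eq:closedmap} by the product of the sections that $\hat\bM$ carries. The equivalences \eqref{eq:fiber} are now induced by equivalences of families of $T$-models, so they respect these sections. Hence the induced section of $u^+_{s_0}(\bX)$ is that of $\hat\bX$.
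\end{proof}

\begin{corollary}\label{cor:tame}
For every signature $T$, there are a tame signature $T'$ and a cover $\Mod(T')\to\Mod(T)$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:onesort}, we may assume that $T$ has a single plain sort. Start with the signature that has one plain sort $X$ and no constructors, and apply Proposition~\ref{prop:families} to the arrow $X\to\unit$.
\end{proof}

\section{Eliminating Path Arguments}\label{sec:paths}

Call a shape \emph{coded} if it is a natural retract of a free family. Coded shapes are closed under finite products, reindexing and powers by small families. We first show that coded domains are as good as free ones. We then show how to make domains coded.

\subsection{Constructors with Coded Domains}

The proof of the next lemma includes the hub-and-spoke reduction of higher paths to paths~\cite{hub}.

\begin{lemma}\label{lem:coded}
Over an equational signature, every constructor with a coded domain can be adjoined by equational constructors.
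\end{lemma}
\begin{proof}
Call a map $v:A\to B$ of shapes \emph{good} if the following holds over every equational extension: for every natural map $F\to B$ with $F$ free, a lift along $v$ can be adjoined by equational constructors. Good maps include the equivalences and are closed under composition and pullback.

If $F'$ is free, then $F'\to\unit$ is good, using operations, and its diagonal is good, using path constructors. Any map $A\to B$ factors as
\begin{equation}\label{eq:graph}
 A\to A\times B\to B,
\end{equation}
a pullback of the diagonal of $B$ followed by a pullback of $A\to\unit$. So all maps between free families are good.

Call a map \emph{very good} if it and all its iterated diagonals are good. This class is closed under pullback and diagonals. It is also closed under composition, because the diagonal of $wv$ is the diagonal of $v$ followed by a pullback of the diagonal of $w$. By \eqref{eq:graph}, if $A\to\unit$ and $B\to\unit$ are very good, then so is every map $A\to B$. Hence the shapes $A$ for which $A\to\unit$ is very good are closed under pullbacks. They include each free family $F'$, whose iterated diagonals $F'\to F'^{\,\Sph^n}$ are maps between free families. Therefore every map of shapes is good.

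Now let $u:\Delta\to\Gamma$ be a constructor, and let $i:\Gamma\to F$ and $r:F\to\Gamma$ satisfy $ri=\id$, with $F$ free. Adjoin a lift of $r$ along $u$. Precomposing it with $i$ gives a section of $u$. A given section $t$ is realized by the lift $tr$.
\end{proof}

\begin{lemma}[merging sorts]\label{lem:merge}
For every equational signature $E$, there are a simple signature $E'$ and a functor $\Mod(E')\to\Mod(E)$ whose essential image contains every model in which all sorts are pointed.
\end{lemma}
\begin{proof}
Let $X_1,\dots,X_m$ be the sorts of $E$. Take a sort $Y$ with a constant $c$ and, for each $k$, operations $\pi_k:Y\to Y$ and $\kappa_k:Y\times Y\to Y$ with paths
\begin{equation}
 \pi_k(\kappa_k(y,y'))=y',\qquad\kappa_k(y,\pi_k(y))=y .
\end{equation}
Interpret $X_k$ as the fiber of $\pi_k$ over $c$. The maps $y\mapsto(y,\pi_ky)$ and $\kappa_k$ are maps over $Y$ between $\pi_k$ and the second projection $Y\times Y\to Y$. Their composite is an equivalence on total spaces, hence on fibers. So $X_k$ is a natural retract of $Y$.

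Any pointed types $X_1,\dots,X_m$ arise in this way. Take $Y\defeq(\mathbb N\to X_1\times\dots\times X_m)$, which is pointed and satisfies $Y\simeq X_k\times Y$. Let $\pi_k$ be the second projection, and let $\kappa_k$ replace the second component.

The constructors of $E$ now have coded domains. Adjoin them one at a time by Lemma~\ref{lem:coded}.
\end{proof}

\subsection{Split Monomorphisms and Evaluation Maps}

This subsection takes place in the type theory and does not mention signatures. Let $K\defeq\Sph^1\vee\Sph^1$, with base point $k_0$. By~\cite{KvR}, its loop space is the initial pointed type with two automorphisms. This is the set of reduced words in the free group on two generators (see also~\cite{KA}). The type $\id_K=\id_K$ is equivalent to the set of elements that commute with both generators, so it is contractible. Consequently, $f=\id_K$ is a proposition for every $f:K\to K$.

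The construction below is an Eilenberg swindle. Consider doubly infinite sequences that are eventually equal to $s(w)$ on the left and to $e$ on the right. If such a sequence is fixed by the shift, it yields a path from $s(w)$ to $e$.

\begin{lemma}\label{lem:hotel}
Let $s:W\to E$ have a retraction $\pi$. Then there are a type $V$ and a subtype $R\subseteq V^K$, given by a predicate with values in $\Prop$, such that the arrow $s$ is a retract of the arrow $R\to V$ that evaluates at $k_0$.
\end{lemma}
\begin{proof}
For $\varphi:A\to A$, put $\Fix(\varphi)\defeq\Sigma(x:A).\,\varphi(x)=x$, with projection $\pr$ to $A$. Call $\varphi$ \emph{suitable} if there are maps $z:E\to A$, $\rho:A\to E$, $\beta:W\to\Fix(\varphi)$ and $d:\Fix(\varphi)\to W$ such that
\begin{equation}\label{eq:suitable}
 \rho\varphi=\rho,\quad\rho z=\id,\quad d\beta=\id,\quad\pr\circ\beta=zs,\quad sd=\rho\circ\pr .
\end{equation}

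\emph{Step 1: a suitable endomap.} Put $A_n\defeq W\times E\times E^n$ and define $a_n,\varphi_n:A_n\to A_{n+1}$ by
\begin{align}
 a_n(w,e,x_1,\dots,x_n)&\defeq(w,e,x_1,\dots,x_n,e),\\
 \varphi_n(w,e,x_1,\dots,x_n)&\defeq(w,e,s(w),x_1,\dots,x_n).
\end{align}
Let $A$ be the colimit along the $a_n$. The $\varphi_n$ commute with the $a_n$, so they induce $\varphi:A\to A$. Let $\rho$ be the component $e$, which both kinds of maps preserve. Put $z(e)\defeq(\pi(e),e)$ in $A_0$.

Sequential colimits commute with equalizers, so $\Fix(\varphi)$ is the colimit of the types $Q_n\defeq\Sigma(x:A_n).\,\varphi_n(x)=a_n(x)$. An element of $Q_n$ consists of $w$ and $e$, loops $\omega:w=w$ and $\varepsilon:e=e$, and a chain of points and paths
\begin{equation}
 s(w)=x_1=\dots=x_n=e .
\end{equation}
Concatenating the chain gives an equivalence from $Q_n$ to $Q_0$, the type of tuples $(w,e,\omega,\varepsilon,h)$ with $h:s(w)=e$. The transition $Q_n\to Q_{n+1}$ appends the point $e$ and the path $\varepsilon$ to the chain. After concatenation it replaces $h$ by $h\cdot\varepsilon$, so it is an equivalence. Hence $Q_0\simeq\Fix(\varphi)$, compatibly with $A_0\to A$.

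Put $\beta(w)\defeq(w,s(w),\refl,\refl,\refl)$, and let $d$ be the component $w$. The last equation of \eqref{eq:suitable} is witnessed by $h$, and the others are immediate.

\emph{Step 2: a suitable automorphism.} Let $A'$ be the colimit of $A\xrightarrow{\varphi}A\xrightarrow{\varphi}\cdots$. The map $\varphi$ induces an automorphism $\varphi'$ of $A'$, whose inverse is the shift. The homotopy $\rho\varphi=\rho$ extends $\rho$ to a map $\rho':A'\to E$. Used at every stage, the same homotopy gives $\rho'\varphi'=\rho'$.

As before, $\Fix(\varphi')$ is a sequential colimit. Its terms are copies of $\Fix(\varphi)$, and its transition map is $(x,p)\mapsto(\varphi(x),\ap_\varphi(p))$. This map is homotopic to the identity, by the path $p$ itself. So $\Fix(\varphi)\simeq\Fix(\varphi')$, compatibly with $A\to A'$. Thus $\varphi'$ is suitable, and we may assume that $\varphi$ is an equivalence.

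\emph{Step 3: a family over $K$.} By univalence, there is a family over $K$ with fiber $A$ over $k_0$, on which the first loop acts by $\varphi$ and the second by the identity. Let $q:V\to K$ be its total space. Let $R$ consist of the maps $\lambda:K\to V$ with $q\lambda=\id_K$. This condition is a small proposition, and $R$ is the type of sections of the family. Therefore
\begin{equation}
 R\simeq\Sigma(x:A).\,(\varphi(x)=x)\times(x=x).
\end{equation}
The projection $R\to\Fix(\varphi)$ has a section over $A$, given by $\refl$. Since $\rho\varphi=\rho$, the map $\rho$ extends from $A$ to $V$. By \eqref{eq:suitable}, the maps $\beta$ and $z$ give a map of arrows from $s$ to $R\to V$, and $d$ and $\rho$ give one back. The composite is the identity on $W$ and on $E$.
\end{proof}

To pass from $R$ to all of $V^K$, we use the partial map classifier $LA\defeq\Sigma(p:\Prop).\,(p\to A)$; see~\cite{EK}. It is always pointed, and we write $\supp:LA\to\Prop$ for its first projection.

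For types $Z$ and $O$ and maps $t_1,t_2:Z^K\to O$, let $C(Z,O,t_1,t_2)$ be the cospan
\begin{equation}\label{eq:cospan}
 Z^K\times O\longrightarrow Z\times O\times O\longleftarrow Z^K\times O
\end{equation}
whose legs send $(\lambda,p)$ to $(\lambda(k_0),t_1(\lambda),p)$ and to $(\lambda(k_0),p,t_2(\lambda))$, respectively. Contracting two singletons shows that its pullback is $Z^K\times_ZZ^K\simeq Z^{K\vee K}$, whatever $t_1$ and $t_2$ are.

\begin{lemma}\label{lem:cospan}
Let $D$ be a cospan $W\xrightarrow{s_1}E\xleftarrow{s_2}W$ whose legs have retractions. Then the cospan $LD$ is a retract of $C(Z,\Prop,t_1,t_2)$ for some pointed type $Z$ and some $t_1$ and $t_2$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:hotel} to $s_1$. This makes $D$ a retract of a cospan $R\to V_1\leftarrow W$ whose right leg is $W\xrightarrow{s_2}E\to V_1$. That leg still has a retraction, so we can apply the lemma again. We obtain $R_2\subseteq V^K$, where $V_1$ is a retract of $V$. Let $R_1\subseteq V^K$ be the preimage of $R$ under the retraction $V^K\to V_1^K$. Postcomposition with $V_1\to V\to V_1$ makes $R\to V_1$ a retract of $R_1\to V$. Altogether, $D$ is a retract of $D'\defeq(R_1\to V\leftarrow R_2)$, and so $LD$ is a retract of $LD'$.

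Put $Z\defeq LV$. Let $t_i(\lambda)$ say that $\lambda:K\to LV$ is defined everywhere and that the resulting map $K\to V$ lies in $R_i$. We define maps of cospans in both directions between $LD'$ and \eqref{eq:cospan}.

From $LD'$, send $y:LV$ to $(y,\supp\,y,\supp\,y)$. Send $x:LR_i$ to $(\lambda_x,\supp\,x)$, where $\lambda_x(k)$ is $x$ evaluated at $k$, with the same support as $x$. The squares commute because $t_i(\lambda_x)=\supp\,x$.

In the other direction, send $(y,p_1,p_2)$ to the restriction of $y$ to $p_1\wedge p_2$. On the $i$-th side, send $(\lambda,p)$ to the element of $LR_i$ with support $t_i(\lambda)\wedge p$ and value $\lambda$. The squares commute because $t_i(\lambda)$ implies $\supp\,\lambda(k_0)$. The composite is the identity on each vertex of $LD'$.
\end{proof}

\subsection{From Tame to Simple Signatures}

\begin{proposition}\label{prop:simple}
For every tame signature $T$, there are a simple signature $T'$ and a cover $\Mod(T')\to\Mod(T)$.
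\end{proposition}
\begin{proof}
For a model $X$ of $T$, let $X^\flat$ be the family of models $p\mapsto X^p$ over $\Prop$. Since shapes are continuous, we have
\begin{equation}\label{eq:flat}
 \Gamma^+(X^\flat)\simeq L(\Gamma(X)),
\end{equation}
naturally in the shape $\Gamma$. Let $T_j$ consist of the sorts of $T$ and its first $j$ constructors. We construct equational signatures $E_j$ and functors
\begin{equation}
 \Psi_j:\Mod(E_j)\to\Fam(\Mod(T_j)).
\end{equation}
The base of $\Psi_j$ will be a sort $\bO$ with a constant $\top$. For every model $X$ of $T$, there will be a \emph{standard} model of $E_j$. By this we mean one whose sorts are pointed and which $\Psi_j$ sends to the underlying family of $X^\flat$, with $\top$ the true proposition. We write $\Gamma^+$ for $\Gamma^+\circ\Psi_j$, and $\supp:\Gamma^+\to\bO$ for its projection. By (F2), $\Gamma^+$ is a shape.

The signature $E_0$ has the sort $\bO$, the constant $\top$, and a sort $X_k^+$ with an operation into $\bO$ for each sort $X_k$ of $T$. These define $\Psi_0$. By Lemma~\ref{lem:coded}, we also adjoin a section of $\bO\to\bO^{\Sph^1}$. This map has a retraction, so it becomes an equivalence. Thus $\bO$ is a set in every model. As $\Prop$ is a set, standard models exist.

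Suppose that $E_j$ is given. Say that a shape \emph{can be coded} if it becomes coded in an equational extension to which all standard models expand, with pointed sorts. The two claims below apply equally over such extensions.

\medskip
\emph{Claim 1. Let $H_1,\dots,H_n$ be closed shapes of $T_j$ such that each $H_k^+$ is coded, and let $P_1,\dots,P_n$ be small families over $S$. Then $N_s\defeq\bigl(\prod_kH_k^{P_k(s)}\bigr)^+$ can be coded.}

The family $F_s\defeq\bO\times\prod_k(H_k^+)^{P_k(s)}$ is coded. The type $N_s$ consists of those $(b,g):F_s$ with $\supp(g_k(a))=b$ for all $k$ and $a$. Since $\bO$ is a set, it is a subtype of $F_s$. Adjoin operations and paths
\begin{align}
 \res&:H_k^+\times\bO\to H_k^+, & \res(x,\supp\,x)&=x,\\
 m&:\bO\times\textstyle\prod_k\bO^{P_k(s)}\to\bO, & m(b,\mathsf{const}\,b)&=b .
\end{align}
Define $\delta:F_s\to F_s$ by $\delta(b,g)\defeq(b',\,\res(g(-),b'))$, where $b'\defeq m(b,\supp\circ g)$. Adjoin paths saying that $\delta$ takes values in $N_s$. All these constructors have coded domains, so Lemma~\ref{lem:coded} applies. In a standard model, interpret $\res$ as restriction of a partial element and $m$ as conjunction.

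In any model, the first two kinds of paths give $\delta(b,g)=(b,g)$ for $(b,g)$ in $N_s$. So the natural maps $N_s\to F_s\to N_s$ compose to an equivalence. This proves Claim 1.

\medskip
\emph{Claim 2. For every closed shape $H$ of $T_j$, the shape $H^+$ can be coded.}

We use induction on the construction of $H$. Free shapes are covered by Claim 1. Let $H$ be the pullback of $f:A\to B$ and $g:A'\to B$, and assume that $A^+$, $A'^+$ and $B^+$ are coded. Put $W\defeq A\times A'$. Then $H$ is also the pullback of the cospan
\begin{equation}
 D\defeq\bigl(W\xrightarrow{\ (\id,\,f\circ\pr_1)\ }W\times B\xleftarrow{\ (\id,\,g\circ\pr_2)\ }W\bigr),
\end{equation}
whose legs have retractions. By Claim 1, we may assume that the vertices of $D^+$ are coded.

Adjoin a sort $Z$ and operations $t_1,t_2:Z^K\to\bO$. Adjoin maps of cospans
\begin{equation}
 D^+\longrightarrow C(Z,\bO,t_1,t_2)\longrightarrow D^+,
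\end{equation}
together with homotopies from the composite to the identity at each of the three vertices. A map of cospans consists of three maps and two homotopies. So all of this structure has coded domains, and Lemma~\ref{lem:coded} applies. In the standard model for $X$, the cospan $D^+$ is $L(D(X))$ by \eqref{eq:flat}. Lemma~\ref{lem:cospan} therefore provides an expansion.

Taking pullbacks, we see that $H^+$ is a natural retract of $Z^{K\vee K}$. This proves Claim 2.

\medskip
Now let $u:\Delta\to\Gamma$ be the next constructor of $T$. Since $T$ is tame, the two claims show that $\Gamma^+$ can be coded. By Lemma~\ref{lem:coded}, we can then adjoin a section of $u^+$. Call the result $E_{j+1}$. By (F1), $\Psi_j$ lifts to a functor $\Psi_{j+1}$. The standard model for $X$ is obtained by realizing the section that $X^\flat$ carries.

After the last constructor, take the member of the family at $\top$. This gives a functor $\Mod(E)\to\Mod(T)$, with $E$ equational, that sends the standard model for $X$ to $X^\top\simeq X$. Standard models have pointed sorts, so Lemma~\ref{lem:merge} completes the proof.
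\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compose the covers of Corollary~\ref{cor:tame} and Proposition~\ref{prop:simple}. In every step, the sorts of the resulting model are shapes of the given one, so small models go to small models. If $T'$ has a small initial model, its image is a small weakly initial model of $T$. Now apply Lemma~\ref{lem:weak}.
\end{proof}

\begin{remark}
The standard models in Proposition~\ref{prop:simple} contain $\Prop$ and need not be small. They occur only as targets of homomorphisms out of the initial model, and all parameters of $T'$ are small. This is why resizing is not needed and the universe level is preserved.
\end{remark}

\section{First Applications}\label{sec:appl}

Say that the higher inductive types of some kind \emph{exist} if, in every context, every signature of that kind has a small initial model.

\subsection{Comparing Classes of Definitions}

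\begin{corollary}
The following are equivalent:
\begin{enumerate}[(i)]
\item simple higher inductive types exist;
\item indexed higher inductive types exist, with or without path arguments;
\item all higher inductive-inductive types exist.
\end{enumerate}
\end{corollary}
\begin{proof}
Each class contains the previous one. Theorem~\ref{thm:main} gives (i)$\Rightarrow$(iii).
\end{proof}

The implication (i)$\Rightarrow$(ii) is the reduction expected by Kraus and von Raumer. The implication (i)$\Rightarrow$(iii) covers, for instance, the Cauchy reals of~\cite[\S11.3]{book}. It also shows that conditional equations, the difficulty raised in~\cite{FPS1}, add no strength to untruncated simple definitions.

The proof tells us where the constructed types sit. Let $Y$ be the simple higher inductive type for $T'$, and let $W$ be its image in $\Mod(T)$. The initial model of $T$ maps to $W$ and receives a map from $W$, so it is a retract of $W$. Hence each of its sorts is a retract of a finite limit of powers of $Y$.

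\subsection{Free Algebras and Colimits}

\begin{corollary}
Assume that simple higher inductive types exist, and let $T$ be any signature. Every closed shape of $T$ is of the form $\hom(Z,-)$ for a small model $Z$. In particular, small models of $T$ have pushouts and coproducts indexed by small types, and every small model of an initial segment of $T$ generates a free model of $T$.
\end{corollary}
\begin{proof}
Let $H$ be a closed shape, and extend $T$ by the constructor $H\to\unit$. A model of the extension is a model $X$ of $T$ with an element of $H(X)$. Let $(Z,h)$ be the initial one. The fiber over $x$ of the map $\hom(Z,X)\to H(X)$ given by $h$ is the type of homomorphisms $(Z,h)\to(X,x)$, which is contractible. So this map is an equivalence. For the last sentence, note that by Lemma~\ref{lem:complete} each of the functors to be represented is a closed shape.
\end{proof}

\section{Final Remarks}

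Indices, induction-induction and path arguments can all be expressed by one sort with unconditional equations, provided that arities may be higher types. The untruncated arities are essential to our argument: a path between two terms is stored in a map out of $K\vee K$.

The theorem is about the semantic signatures of Definition~\ref{def:sig}, whose endpoints are arbitrary natural maps. We have not proved a translation theorem for a particular grammar of signatures such as that of~\cite{KK}. Our types are characterized by homotopy-initiality, as in~\cite{Soj}, so we obtain no judgmental computation rules. The proofs have not been checked in a proof assistant.

The number of constructors of $T'$ depends on $T$, and later path constructors refer to earlier ones. We do not know whether this can be avoided. A bound independent of $T$ would bring us close to a single type former that plays the role of W-types for all higher inductive definitions.

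\begin{thebibliography}{99}

\bibitem{ACDKN} T.~Altenkirch, P.~Capriotti, G.~Dijkstra, N.~Kraus, and F.~Nordvall Forsberg. Quotient inductive-inductive types. In \emph{FoSSaCS}, 2018. arXiv:1612.02346.

\bibitem{two} S.~Avrillon, A.~Kaposi, A.~Lafont, N.~Najmaei, and J.~Rosain. For generalised algebraic theories, two sorts are enough. arXiv:2601.19426, 2026.

\bibitem{EK} M.~H. Escard\'o and C.~M. Knapp. Partial elements and recursion via dominances in univalent type theory. In \emph{CSL}, 2017.

\bibitem{FPS1} M.~Fiore, A.~M. Pitts, and S.~C. Steenkamp. Constructing infinitary quotient-inductive types. In \emph{FoSSaCS}, 2020. arXiv:1911.06899.

\bibitem{FPS2} M.~Fiore, A.~M. Pitts, and S.~C. Steenkamp. Quotients, inductive types, and quotient inductive types. \emph{Logical Methods in Computer Science}, 18(2), 2022. arXiv:2101.02994.

\bibitem{GH} N.~Gambino and M.~Hyland. Wellfounded trees and dependent polynomial functors. In \emph{TYPES 2003}, 2004.

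\bibitem{KK} A.~Kaposi and A.~Kov\'acs. Signatures and induction principles for higher inductive-inductive types. \emph{Logical Methods in Computer Science}, 16(1), 2020.

\bibitem{KKL} A.~Kaposi, A.~Kov\'acs, and A.~Lafont. For finitary induction-induction, induction is enough. In \emph{TYPES 2019}, 2020.

\bibitem{Kap} K.~Kapulkin. Locally cartesian closed quasi-categories from type theory. \emph{Journal of Topology}, 10(4), 2017.

\bibitem{KA} N.~Kraus and T.~Altenkirch. Free higher groups in homotopy type theory. In \emph{LICS}, 2018.

\bibitem{KECA} N.~Kraus, M.~Escard\'o, T.~Coquand, and T.~Altenkirch. Notions of anonymous existence in Martin-L\"of type theory. \emph{Logical Methods in Computer Science}, 13(1), 2017.

\bibitem{KvR} N.~Kraus and J.~von Raumer. Path spaces of higher inductive types in homotopy type theory. In \emph{LICS}, 2019.

\bibitem{hub} P.~LeF. Lumsdaine. Reducing all HIT's to 1-HIT's. Homotopy Type Theory blog, 2012.

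\bibitem{LS} P.~LeF. Lumsdaine and M.~Shulman. Semantics of higher inductive types. \emph{Mathematical Proceedings of the Cambridge Philosophical Society}, 169(1), 2020. arXiv:1705.07088.

\bibitem{HTT} J.~Lurie. \emph{Higher Topos Theory}. Princeton University Press, 2009.

\bibitem{NRS} H.~K. Nguyen, G.~Raptis, and C.~Schrade. Adjoint functor theorems for $\infty$-categories. \emph{Journal of the London Mathematical Society}, 101(2), 2020.

\bibitem{Sattler} C.~Sattler. On relating indexed W-types with ordinary ones. Abstract, \emph{TYPES}, 2015.

\bibitem{ShuIdem} M.~Shulman. Idempotents in intensional type theory. \emph{Logical Methods in Computer Science}, 12(3), 2016. arXiv:1507.03634.

\bibitem{Shu3} M.~Shulman. Impredicative encodings, part 3. Homotopy Type Theory blog, 2018.

\bibitem{Soj} K.~Sojakova. Higher inductive types as homotopy-initial algebras. In \emph{POPL}, 2015. arXiv:1402.0761.

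\bibitem{SvDR} K.~Sojakova, F.~van Doorn, and E.~Rijke. Sequential colimits in homotopy type theory. In \emph{LICS}, 2020.

\bibitem{Uemura} T.~Uemura. Higher inductive types in $(\infty,1)$-categories. arXiv:2410.17615, 2024.

\bibitem{book} The Univalent Foundations Program. \emph{Homotopy Type Theory: Univalent Foundations of Mathematics}. Institute for Advanced Study, 2013.

\end{thebibliography}

\end{document}
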